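# A short proof of $\sqrt n$-consistency of the smooth and match estimator for systems of ordinary differential equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gugushvili and Klaassen proved that the parameter of a system of ordinary differential equations can be estimated at rate $\sqrt n$ by smoothing the data with a kernel and then minimising the residual of the system. We give a short, self-contained proof of their theorem. It consists of one bias–variance computation and one deterministic inequality, and it needs no maximal inequalities, weak convergence or general theory of M-estimators. The proof also gives a stronger statement: uncorrelated errors with bounded variances suffice, second order kernels are allowed, and the range of bandwidths is wider.

## 1. Brief introduction

Let $x=x_\theta$ be an $\mathbb R^d$-valued solution of
$$x'(t)=F(x(t),\theta),\qquad t\in[0,1],\tag{1.1}$$
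where $\theta\in\Theta\subset\mathbb R^p$ is unknown. The data are the vectors
$$Y_i=x(t_i)+\epsilon_i,\qquad i=1,\ldots,n.$$
Given a kernel $K$ and a bandwidth $b=b_n$, put $K_b(u)=b^{-1}K(u/b)$ and $\Delta_i=t_i-t_{i-1}$, with $t_0=0$. The smoothing step produces the curve
$$\hat x(t)=\sum_{i=1}^n\Delta_iK_b(t-t_i)Y_i.\tag{1.2}$$
The matching step produces the smooth and match estimator, which is any measurable choice of
$$\hat\theta_n\in\operatorname*{arg\,min}_{\eta\in\Theta}\int_0^1|\hat x'(t)-F(\hat x(t),\eta)|^2w(t)\,dt.\tag{1.3}$$
Here $w$ is a weight function and $|\cdot|$ is the Euclidean norm.

Theorem 3.1 of Gugushvili and Klaassen [7] states that $\sqrt n(\hat\theta_n-\theta)=O_P(1)$. It assumes Gaussian errors, a kernel of order $\alpha\ge4$, and $b\asymp n^{-\gamma}$ with $1/(2\alpha)<\gamma<1/6$. We prove this conclusion by an elementary argument that covers errors with bounded variances, $\alpha\ge2$ and $1/(2\alpha)\le\gamma\le1/4$.

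## 2. Introduction

Estimators of the type (1.3) go back to Bellman and Roth [1] and Varah [10]. Their attraction is that (1.1) never has to be solved. Their analysis is not immediate, because $\hat x$ and $\hat x'$ converge more slowly than $n^{-1/2}$, and $F$ may be nonlinear in both arguments.

Brunel [3] studied the spline version of (1.3). He linearised the first order condition and integrated by parts, which moves the derivative from the smoother to a known function. The same device is used in [7] for the kernel estimator (1.2). The proof there, which is the only proof of that theorem known to us, has four stages:

1. Uniform rates for $\hat x$ and $\hat x'$ are derived from a discretisation and a Gaussian maximal inequality.
2. Consistency is derived from weak convergence in $C(\Theta)$ and a theorem on M-estimators.
3. The first order condition is expanded term by term, using convergence of a random matrix and a preliminary rate for $\hat\theta_n$.
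4. The leading linear term is shown to be $O_P(n^{-1/2})$.

Several related results should be mentioned. For a Bayesian spline procedure, Bhaumik and Ghosal [2, Theorem 1] bound the linearisation error by the squared supremum norms of the errors of the curve and of its derivative. Gugushvili and Spreij [8] work with mean integrated squared errors in an analogous problem for diffusions, where the residual is linear in the smoothed function. Dattner and Klaassen [5] need only finite variances, but they treat a different, integral-based estimator for systems that are linear in functions of the parameters. The theorem of [7] supplies a starting value for the one-step method of [4].

Our proof rests on two observations. First, the criterion (1.3) already requires control of $\hat x'-x'$ in $L^2$. In one time dimension, this and the $L^2$ error of $\hat x$ control the supremum of $\hat x-x$. The resulting bound is crude, but we use it only to keep $\hat x$ near $x$, so no uniform rate is needed. Second, the fitted residual is small simply because it is minimal. This one inequality both places $\hat\theta_n$ near $\theta$ and bounds the error in the first order condition.

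The first order condition, the integration by parts and the linear map $\Gamma$ below are taken from [3, 7]. Our use of the triangle inequality for consistency is close to that in [3, Proposition 2.1]. Linearisation with a quadratic remainder and undersmoothing are standard for plug-in estimators; see [6] and [9, Section 8]. Sobolev embeddings and deterministic stability bounds are also familiar in statistical inverse problems; see, for example, [11]. Our contribution is the way these tools are combined, and no result of the cited papers is used in the proof.

Section 3 states the results, Section 4 compares the argument with that of [7], and Section 5 contains the proofs. The Appendix contains two complements that the main proof does not need.

## 3. Results

Fix an integer $\alpha\ge2$ and a number $0<\delta<1/2$, and put $I=[\delta,1-\delta]$.

**Condition 3.1.** The times $0\le t_1<\cdots<t_n\le1$ are deterministic, and $\Delta_i\le c_0/n$ for $2\le i\le n$. For all large $n$, $t_1\le\delta-b$ and $t_n\ge1-\delta+b$.

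The last requirement says that the data cover the interval on which we match. It is not listed in Condition 3.1 of [7], but it is implicit there: the proof of Lemma A.1 in [7] takes the times to partition $[0,1]$. Some such requirement is necessary; see Appendix A.1. The bound in [7] on the number of times in an interval will not be needed.

**Condition 3.2.** The errors satisfy $\mathbb E\epsilon_i=0$, $\mathbb E|\epsilon_i|^2\le\sigma^2$, and $\mathbb E[\epsilon_i\epsilon_l^T]=0$ for $i\ne l$.

This includes the independent Gaussian errors of [7].

**Condition 3.3.** The set $\Theta$ is compact, and $\theta$ is an interior point of it.

**Condition 3.4.** The map $F$ is continuous on $\mathbb R^d\times\Theta$ and twice continuously differentiable on $\mathbb R^d\times\operatorname{int}\Theta$. The solution $x$ belongs to $C^\alpha[0,1]$.

**Condition 3.5.** The kernel $K\in C^2(\mathbb R)$ vanishes outside $[-1,1]$. It satisfies $\int K=1$ and $\int u^\ell K(u)\,du=0$ for $1\le\ell\le\alpha-1$.

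**Condition 3.6.** The weight $w\in C^1[0,1]$ is nonnegative and vanishes outside $(\delta,1-\delta)$.

All integrals without limits that involve $w$ or $\psi$ below are over $I$, with respect to $t$. For functions on $I$ we write
$$\|f\|^2=\int_I|f|^2,\qquad \|f\|_w^2=\int|f|^2w,\qquad \|f\|_H=\|f\|+\|f'\|.$$
For matrices, $|\cdot|$ is the Frobenius norm. The symbol $\lesssim$ denotes an inequality up to a constant that depends only on the fixed ingredients of the model.

Define
$$A(t)=F'_\theta(x(t),\theta),\qquad B(t)=F'_x(x(t),\theta),\qquad J=\int A^TA\,w,$$
and
$$M_w(\eta)=\|F(x,\theta)-F(x,\eta)\|_w^2.$$
As in [7], we assume identifiability in the following form:
$$\inf_{\eta\in\Theta,\ |\eta-\theta|\ge\varepsilon}M_w(\eta)>0\quad\text{for every }\varepsilon>0,\qquad\text{and $J$ is nonsingular.}\tag{3.1}$$

The matrix function $A$ is continuously differentiable, so $\psi=-(wA^T)'-wA^TB$ is continuous on $I$. Put $\Gamma(f)=\int\psi f$. Since $w$ vanishes at both ends of $I$, integration by parts gives, for $f\in C^1(I)$,
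$$\Gamma(f)=\int A^T(f'-Bf)\,w,\qquad\text{while}\qquad|\Gamma(f)|\lesssim\|f\|.\tag{3.2}$$

The first proposition concerns the smoothing step and involves second moments only.

**Proposition 3.1.** *Assume Conditions 3.1–3.6 and $n^{-1/2}\lesssim b\lesssim n^{-1/(2\alpha)}$. Then, for large $n$,*
$$\mathbb E\|\hat x-x\|^2\lesssim\frac1{nb},\qquad \mathbb E\|\hat x'-x'\|^2\lesssim\frac1{nb^3},\qquad \mathbb E|\Gamma(\hat x-x)|^2\lesssim\frac1n.$$

The second concerns the matching step and is deterministic.

**Proposition 3.2.** *Assume Conditions 3.3, 3.4, 3.6 and (3.1). There are constants $\rho,C>0$ with the following property. Let $z=x+e$ with $e\in C^1(I)$ and $\|e\|_H\le\rho$, and let $\eta$ minimise $\|z'-F(z,\cdot)\|_w$ over $\Theta$. Then*
$$|\eta-\theta-J^{-1}\Gamma(e)|\le C\,\|e\|\,\|e\|_H.$$

Together they give the main result.

**Theorem 3.1.** *Assume Conditions 3.1–3.6 and (3.1), and let $n^{-1/4}\lesssim b\lesssim n^{-1/(2\alpha)}$. Then*
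$$\hat\theta_n-\theta=J^{-1}\Gamma(\hat x-x)+O_P\Bigl(\frac1{nb^2}\Bigr),\tag{3.3}$$
*and*
$$\sqrt n(\hat\theta_n-\theta)=O_P(1).\tag{3.4}$$

The theorem of [7] is the case of (3.4) with Gaussian errors, $\alpha\ge4$, and $b\asymp n^{-\gamma}$ for $1/(2\alpha)<\gamma<1/6$.

## 4. Discussion

Of the four stages listed in Section 2, only the last survives in its original form, as part of Proposition 3.1.

The first stage is replaced by the elementary inequality (5.3). Gaussianity was needed in [7] only for that stage, which is why it disappears from the hypotheses. The second stage is replaced by a triangle inequality, applied at the minimiser alone. In the third stage we keep the residual $z'-F(z,\eta)$ in one piece and evaluate a single integral in two ways. Only the fixed matrix $J$ is inverted, and no preliminary rate for $\hat\theta_n$ has to be established.

The wider range of bandwidths comes from the product form of the remainder in Proposition 3.2. In [7] both factors of the remainder are bounded by the error of $\hat x'$. Up to a logarithm this gives the order $1/(nb^3)$, and hence the restriction $\gamma<1/6$. Here one factor is the error of $\hat x$, so the order is $1/(nb^2)$ and $\gamma\le1/4$ suffices. We do not claim that $1/4$ is optimal.

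The case $\alpha=2$, $b\asymp n^{-1/4}$ allows a nonnegative kernel. It also needs no separate smoothness assumption on $x$, because (1.1) and $F\in C^2$ imply $x\in C^3$.

## 5. Proofs

**Proof of Proposition 3.1.** Let $n$ be large. For $t\in I$ the window $[t-b,t+b]$ lies in $[t_1,t_n]$. The term $i=1$ in (1.2) therefore vanishes on $I$, and all sums below run over $2\le i\le n$. Write
$$\hat x-x=m+\zeta,\qquad m=\mathbb E\hat x-x,\qquad \zeta(t)=\sum_i\Delta_iK_b(t-t_i)\epsilon_i.$$
Let $k\in\{0,1\}$ denote the order of a derivative.

*Bias.* Fix $t\in I$ and put $g(s)=K_b^{(k)}(t-s)x(s)$, so that $\mathbb E\hat x^{(k)}(t)=\sum_i\Delta_ig(t_i)$. The function $g$ vanishes outside $[t-b,t+b]$, and $|g'|\lesssim b^{-k-2}$. Hence
$$\Bigl|\sum_i\Delta_ig(t_i)-\int_{t_1}^{t_n}g\Bigr|\le\sum_i\Delta_i\int_{t_{i-1}}^{t_i}|g'|\lesssim\frac1{nb^{k+1}}.$$
Integration by parts when $k=1$, followed by Taylor's formula and the moment conditions on $K$, gives
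$$\int_{t_1}^{t_n}g=\int_{-1}^1K(u)\,x^{(k)}(t-bu)\,du=x^{(k)}(t)+O(b^{\alpha-k}),$$
uniformly in $t\in I$. Thus
$$\sup_I|m^{(k)}|\lesssim b^{-k}\Bigl(b^\alpha+\frac1{nb}\Bigr)\lesssim\frac{b^{-k}}{\sqrt n}.\tag{5.1}$$
In particular, $|\Gamma(m)|\lesssim n^{-1/2}$.

*Variance.* The errors are uncorrelated and $\sum_i\Delta_i^2\le c_0/n$, so
$$\mathbb E\|\zeta^{(k)}\|^2\le\sigma^2\sum_i\Delta_i^2\int_{\mathbb R}\bigl(K_b^{(k)}\bigr)^2\lesssim\frac1{nb^{2k+1}}.$$
Moreover,
$$\Gamma(\zeta)=\sum_i\Delta_iG_i\epsilon_i,\qquad G_i=\int\psi(t)K_b(t-t_i)\,dt,\tag{5.2}$$
and $|G_i|\le\sup_I|\psi|\int_{\mathbb R}|K|$. Therefore $\mathbb E|\Gamma(\zeta)|^2\lesssim\sum_i\Delta_i^2\lesssim1/n$.

Adding the squared bias to the variance proves the three bounds. $\square$

**Proof of Proposition 3.2.** Average the inequality $|e(t)|\le|e(s)|+\int_I|e'|$ over $s\in I$ and apply the Cauchy–Schwarz inequality. This gives Sobolev's inequality
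$$\sup_I|e|\le(1-2\delta)^{-1/2}\|e\|_H.\tag{5.3}$$
For $\rho\le1$, the values of $x$ and $z$ on $I$ therefore lie in a fixed closed ball $D\subset\mathbb R^d$. Fix a closed ball $U\subset\operatorname{int}\Theta$ centred at $\theta$. The map $F$ is uniformly continuous on $D\times\Theta$, and its first and second derivatives are bounded on the convex set $D\times U$. The implied constants below do not depend on $z$, $\eta$ or $\rho$. Put
$$h=\eta-\theta,\qquad q=z'-F(z,\eta).$$

*Step 1: the residual is small.* Since $\eta$ is a minimiser and $x'=F(x,\theta)$,
$$\|q\|_w\le\|z'-F(z,\theta)\|_w\le\|e'\|_w+\|F(z,\theta)-F(x,\theta)\|_w\lesssim\|e\|_H.\tag{5.4}$$
By the triangle inequality,
$$M_w(\eta)^{1/2}=\|x'-F(x,\eta)\|_w\le\|e'\|_w+\|q\|_w+\|F(z,\eta)-F(x,\eta)\|_w.$$
By (5.3), (5.4) and uniform continuity, the right-hand side tends to zero as $\rho\to0$, uniformly in $z$ and $\eta$. By (3.1), so does $|h|$. Take $\rho$ small enough that $\eta\in U$.

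*Step 2: one integral evaluated in two ways.* As $\eta$ is an interior minimiser, $\int F'_\theta(z,\eta)^Tq\,w=0$. Pointwise on $I$ we have $|A-F'_\theta(z,\eta)|\lesssim|e|+|h|$. The Cauchy–Schwarz inequality and (5.4) then give
$$\Bigl|\int A^Tq\,w\Bigr|=\Bigl|\int\bigl(A-F'_\theta(z,\eta)\bigr)^Tq\,w\Bigr|\lesssim(\|e\|+|h|)\,\|e\|_H.\tag{5.5}$$
On the other hand, Taylor's formula at $(x(t),\theta)$ gives
$$q=e'-Be-Ah+O(|e|^2+|h|^2)$$
pointwise on $I$. By (3.2) it follows that
$$\int A^Tq\,w=\Gamma(e)-Jh+O(\|e\|^2+|h|^2).\tag{5.6}$$
Comparing (5.5) with (5.6), we obtain a constant $C_1$ such that
$$|h-J^{-1}\Gamma(e)|\le C_1(\|e\|+|h|)(\|e\|_H+|h|).\tag{5.7}$$

By Step 1 we may decrease $\rho$ so that $C_1(\|e\|_H+|h|)\le1/2$. Then (5.7) and (3.2) give
$$|h|\le2|J^{-1}\Gamma(e)|+\|e\|\lesssim\|e\|.$$
Inserting this in the right-hand side of (5.7) proves the proposition. $\square$

**Proof of Theorem 3.1.** Put $e=\hat x-x$. By Proposition 3.1 and Markov's inequality,
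$$\|e\|=O_P\bigl((nb)^{-1/2}\bigr),\qquad \|e\|_H=O_P\bigl((nb^3)^{-1/2}\bigr),\qquad \Gamma(e)=O_P(n^{-1/2}).$$
Since $b\gtrsim n^{-1/4}$, we have $nb^3\to\infty$, so $\|e\|_H\le\rho$ with probability tending to one. On that event Proposition 3.2 applies with $z=\hat x$ and $\eta=\hat\theta_n$, and (3.3) follows. Finally $1/(nb^2)\lesssim n^{-1/2}$, which gives (3.4). $\square$

## Appendix: Auxiliary results

### A.1. The observation times must cover the matching interval

Let $d=p=1$, $F(x,\eta)=\eta$, $\Theta=[-2,2]$ and $\theta=1$. Take $t_i=i/(2n)$, and let $w\not\equiv0$ be supported in $(2/3,3/4)$.

These times satisfy both inequalities in Condition 3.1 of [7], and (3.1) holds because $M_w(\eta)=(\eta-1)^2\int w$ and $J=\int w$. For $b<1/6$, however, $\hat x$ vanishes on the support of $w$, so $\hat\theta_n=0$. The theorem of [7] must therefore be read with the covering convention used in its proof. That convention implies the last part of our Condition 3.1.

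### A.2. Asymptotic normality

The expansion (3.3) also identifies the limit law. For related limit theorems with splines, see [2, 3].

**Corollary A.1.** *In Theorem 3.1, let $t_i=i/n$ and let the $\epsilon_i$ be independent and identically distributed with covariance matrix $V$. If $nb^4\to\infty$ and $nb^{2\alpha}\to0$, then*
$$\sqrt n(\hat\theta_n-\theta)\rightsquigarrow N\Bigl(0,\ J^{-1}\Bigl(\int\psi V\psi^T\Bigr)J^{-1}\Bigr).$$

**Proof.** By (3.3), (5.2) and the first inequality in (5.1),
$$\sqrt n(\hat\theta_n-\theta)=J^{-1}n^{-1/2}\sum_iG_i\epsilon_i+o_P(1).$$
Both $w$ and $w'$ vanish at the ends of $I$, so the extension of $\psi$ by zero is uniformly continuous on $\mathbb R$. Hence $\max_i|G_i-\psi(t_i)|\to0$, and
$$n^{-1}\sum_iG_iVG_i^T\to\int\psi V\psi^T.$$
The $G_i$ are uniformly bounded and the errors are identically distributed with finite variance. Lindeberg's condition therefore holds, and the central limit theorem gives the result. $\square$
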